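\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
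\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Euclidean $\vee$-Systems as Discriminant Strata of Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rational and trigonometric $\vee$-system solutions of the WDVV equations, with positive multiplicities, are Dubrovin-dual to a discriminant stratum of a Frobenius manifold. An irreducible solution in dimension at least three is of this form if and only if its weights are rational numbers. It then carries a polynomial, respectively Fourier polynomial, Saito metric whose determinant factorises over the mirrors. This gives a converse to the restriction theorem of Feigin--Veselov, and it covers the deformed root systems which are not restrictions of any Coxeter system. The proof uses no classification. It rests on an intrinsic characterisation of discriminant strata by shift operators, and on a rigidity theorem for the $\vee$-connection.
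\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\label{sec:background}

Let $\fh_\bbR$ be a Euclidean space of dimension $l$, and let $(\fh,(\,,))$ be its complexification. We write $\alpha(x)=(\alpha,x)$, and $\alpha\beta^\sT$ for the operator $x\mapsto\beta(x)\alpha$. Let $\RR\subset\fh_\bbR$ be a finite subset of an open half-space, with multiplicities $c_\alpha>0$ such that
\begin{equation}\label{eq:frame}
\sum_{\alpha\in\RR}c_\alpha\,\alpha\alpha^\sT=1 .
\end{equation}
There are two standard ways to attach to these data a manifold $N$, a flat metric $g$, and a commutative $g$-invariant product $*$ on $TN$ with unit $E$.

In the \emph{rational} case the elements of $\RR$ are pairwise non-proportional. The manifold $N$ is the complement in $\fh$ of the mirrors $\{\alpha(x)=0\}$, and
\[
g=(\,,),\qquad E=x,\qquad
\xi*\xi'=\sum_{\alpha\in\RR}c_\alpha\frac{\alpha(\xi)\alpha(\xi')}{\alpha(x)}\,\alpha .
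\]
In the \emph{trigonometric} case $\RR$ generates a lattice $\Lambda$, and the mirrors are the hyperplanes $\{\alpha(x)=2\pi\ri j\}$, $j\in\bbZ$. The manifold $N$ is the product of their complement with a line with coordinate $x_{l+1}$. For a constant $b\neq0$ and $\xi,\xi'\in\fh$ we set
\[
g=(\,,)+\frac{\rd x_{l+1}^2}{b},\qquad E=\partial_{x_{l+1}},\qquad
\xi*\xi'=\frac12\sum_{\alpha\in\RR}c_\alpha\alpha(\xi)\alpha(\xi')\coth\frac{\alpha(x)}2\;\alpha+b\,(\xi,\xi')E .
\]
In either case we call $\RR$ a (Euclidean) \emph{$\vee$-system} if $*$ is associative. Equivalently, the corresponding logarithmic or trilogarithmic prepotential solves the WDVV equations \cite{Ve,Fe,AF}. We call $\RR$ \emph{irreducible} if it is not the union of two non-empty, mutually orthogonal subsets, and we write $n=\dim N$. Associativity is automatic for $n\le2$.

The \emph{weight} of a mirror $H$ is
\[
a_H=\sum c_\alpha(\alpha,\alpha),
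\]
where the sum is over those $\alpha$ which have $H$ among their mirrors. By \eqref{eq:frame}, $\sum_{H\ni0}a_H=l$.

More generally, a \emph{dual structure} will mean a connected complex manifold $N$ with a holomorphic metric $g$ and a commutative, associative, $g$-invariant product $*$, whose unit satisfies $\nabla E=\frac{1-d}{2}\,\mathrm{id}$ for a constant $d$. Here $\nabla$ is the Levi-Civita connection of $g$. We put
\[
\nabla^\kappa_XY=\nabla_XY-\kappa\,X*Y,\qquad\kappa\in\bbC .
\]
For a $\vee$-system these connections are flat. For $h\in\bbC^\times$ we denote by $N^{(h)}$ the rescaled structure $(N,g,h*,E/h)$.

\subsection{The realisation problem for discriminant strata}

Let $(M,\circ,\eta,e,E)$ be a Frobenius manifold. We use the definition in \cite{HM}, so the derivative of $E$ need not be diagonalisable. Write $U=E\circ$. A \emph{discriminant stratum} is a connected submanifold $D\subset M$ such that
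\[
T_pD=\im U_p,\qquad T_pM=\im U_p\oplus\ker U_p\qquad\text{for all }p\in D .
\]
The second condition says that the \emph{Saito metric} $\eta_D=\eta|_D$ is non-degenerate. Dubrovin's almost duality \cite{Du} extends to $D$ by the formulas
\begin{equation}\label{eq:duality}
g(X,Y)=\eta(U^{-1}X,Y),\qquad X*Y=U^{-1}(X\circ Y),\qquad X,Y\in TD .
\end{equation}
The basic examples are the open parts of the strata of Coxeter and extended affine Weyl orbit spaces. They are natural submanifolds in the sense of Strachan \cite{St}, and their duals are rational and trigonometric $\vee$-systems \cite{FV07,AF}. On these strata $\det\eta_D$ is a product of linear forms, by Antoniou--Feigin--Strachan \cite{AFS}, or of their trigonometric analogues, by Brini--van Gemst \cite{BvG}.

Many $\vee$-systems are not of this kind. Feigin--Veselov \cite{FV07} exhibit families which contain only finitely many Coxeter restrictions. They also leave open which structure corresponds to a Coxeter system whose orbits have different weights. Some members of the classical families are known to come from Hurwitz spaces \cite{SS}, but how the non-Coxeter systems relate to Frobenius manifolds in general is raised again as unknown in \cite{BFKPS}. We give a complete answer for Euclidean $\vee$-systems.

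\begin{mainthm}\label{thm:A}
Let $\RR$ be an irreducible rational or trigonometric $\vee$-system with $n\ge3$. The following are equivalent.
\begin{enumerate}
\item[(i)] All the weights $a_H$ are rational.
\item[(ii)] For some $h\in\bbC^\times$, a non-empty open subset of $N^{(h)}$ is isomorphic to the dual of a discriminant stratum of a Frobenius manifold.
\item[(iii)] There are positive integers $h,k$ such that, near each point of a dense open set, $N^{(h)}$ is isomorphic to the dual of a discriminant stratum of a generically semisimple Frobenius manifold of dimension $nk$.
\end{enumerate}
The strata in {\rm(iii)} can be chosen so that their Saito metrics are restrictions of a single metric $\eta$ on $N$. In linear coordinates its entries are polynomials in the rational case, and $\re^{hx_{l+1}}$ times Fourier polynomials in the trigonometric case. With $n_\alpha=h\,c_\alpha(\alpha,\alpha)\in\bbZ_{>0}$ we have, respectively,
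\begin{equation}\label{eq:det}
\det\eta\;\propto\;\prod_{\alpha\in\RR}\alpha(x)^{n_\alpha},
\qquad
\det\eta\;\propto\;\re^{nhx_{l+1}}\prod_{\alpha\in\RR}\Big(\sinh\frac{\alpha(x)}2\Big)^{n_\alpha}.
\end{equation}
\end{mainthm}

\begin{rmk}
Condition (i) holds whenever $\RR$ lies in a lattice and the $c_\alpha$ are rational. The theorem therefore applies at all rational parameter values, in the Euclidean range, of the families $A_l(c)$ and $B_l(c)$, of $F_4$ with unequal weights, and of the families attached to the Lie superalgebras $D(2,1;\lambda)$, $G(3)$ and $F(4)$ \cite{FV07,FV08}.
\end{rmk}

\begin{rmk}
By de Borbon--Panov--Veselov \cite[Thm.~1.5]{dBPV}, the weights identify the moduli space of irreducible rational $\vee$-systems on a given arrangement with the relative interior of a polytope defined over $\bbQ$. Hence \emph{every} irreducible rational $\vee$-system of rank at least three is, up to rescaling, a limit of duals of discriminant strata with the same arrangement.
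\end{rmk}

The first ingredient is a criterion which applies to arbitrary dual structures.

\begin{defn}
A \emph{shift operator} on a dual structure is a polynomial $K(\nu)=\sum_{j=0}^mK_j\nu^j$, with coefficients in the holomorphic endomorphisms of $TN$ and with $K_m$ invertible, such that
\begin{equation}\label{eq:shift}
\nabla^{\nu+1/2}\circ K(\nu)=K(\nu)\circ\nabla^{\nu-1/2}.
\end{equation}
\end{defn}

\begin{mainthm}\label{thm:B}
The dual of any discriminant stratum has a shift operator. Conversely, let $N$ be a generically semisimple dual structure of dimension $n$ with a shift operator. Then there is an integer $k$ such that, near each point of a dense open set, $N$ is the dual of a discriminant stratum $D$ in a Frobenius manifold whose underlying $F$-manifold germ is of type $A_1^n\times A_{k-1}^n$. Moreover $\eta_D=g(K_m\,\cdot\,,\cdot)$.
\end{mainthm}

On the open stratum the shift is differentiation along $e$, and Dubrovin \cite{Du} reconstructs the Frobenius manifold from this vector field. On a smaller stratum $e$ is not tangent, and $K(\nu)$ takes its place. The ambient manifolds that we construct are germs and are not unique, and we do not estimate $h$ or $k$.

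We prove Theorem~\ref{thm:B} in Section~\ref{sec:shift}. We recover the missing normal directions from the poles of a rational matrix function, as in the realisation theory of linear systems, and then apply the construction of Frobenius manifolds from meromorphic connections \cite{Sab,HM}. In Section~\ref{sec:rigid} we show that the $\vee$-connection is infinitesimally rigid when $n\ge3$. In Section~\ref{sec:periodic} we deduce that for rational weights it is, after rescaling, a periodic pencil in the sense of Etingof--Varchenko \cite{EV}. This provides the shift operator and leads to Theorem~\ref{thm:A}.

\section{Discriminant strata and shift operators}\label{sec:shift}

\subsection{The shift operator of a stratum}

Let $M$ be a Frobenius manifold of charge $d$, with Levi-Civita connection $\nabla^\eta$. Put $C_X=X\circ$ and $\mu=\frac{2-d}2-\nabla^\eta E$. Recall that $\mu$ is parallel and skew-symmetric, and that
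\begin{equation}\label{eq:dU}
\nabla^\eta_XU=C_X+[C_X,\mu].
\end{equation}

\begin{prop}\label{prop:stratum}
For a discriminant stratum $D$, the formulas \eqref{eq:duality} define a dual structure with unit $E$ and constant $d$. The operator
\[
K_D(\nu)=U(\nu-\mu)^{-1}\big|_{TD}
\]
satisfies \eqref{eq:shift}. Hence $\det(\nu-\mu)K_D(\nu)$ is a shift operator with leading coefficient $U$.
\end{prop}

\begin{proof}
The bundle $TD$ is an ideal on which $U$ is invertible, so the algebraic conditions hold. Let $X$ and $Y=U\psi$ be tangent to $D$, where $\psi$ is any section of $TM|_D$. Then $C_X\psi=X*Y$, and \eqref{eq:dU} gives
\begin{equation}\label{eq:twoforms}
U\nabla^\eta_X\psi+C_X\big(\mu+\tfrac12-\kappa\big)\psi
=\nabla^\eta_XY+\big(\mu-\tfrac12-\kappa\big)(X*Y).
\end{equation}
The left side is tangent to $D$, and the right side depends only on $X$ and $Y$. So \eqref{eq:twoforms} defines a torsion-free connection on $D$, which we call $\nabla'$ when $\kappa=0$. Using the left side for $Y$ and the right side for $Z$, we get
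\[
g(\nabla'_XY,Z)+g(Y,\nabla'_XZ)
=X\eta(\psi,Z)+\eta\big((\mu+\tfrac12)\psi,X*Z\big)+\eta\big(\psi,(\mu-\tfrac12)(X*Z)\big).
\]
The last two terms cancel, and $\eta(\psi,Z)=g(Y,Z)$. Thus $\nabla'=\nabla$, and \eqref{eq:twoforms} equals $\nabla^\kappa_XY$. Taking $Y=E$ gives $\nabla_XE=\frac{1-d}2X$. Taking $\psi=(\nu-\mu)^{-1}Z$ gives
\[
\nabla_X^{\nu+1/2}(K_DZ)=U(\nu-\mu)^{-1}\big(\nabla^\eta_XZ+(\mu-\nu)(X*Z)\big)=K_D\nabla_X^{\nu-1/2}Z.\qedhere
\]
\end{proof}

Next we show that a shift operator at one point determines the whole structure.

\begin{lem}\label{lem:unique}
Let $K$ be a shift operator on a semisimple dual structure. Then $K_m$ is an operator of multiplication, and its eigenvalues $u_1,\dots,u_n$ are local coordinates. If they are distinct at $p$, then the germ of $(N,g,*,E,K)$ at $p$ is determined by $d$ and by the data $(g,*,K)$ on $T_pN$.
\end{lem}

\begin{proof}
Use an orthonormal frame of multiples of the idempotents. Let $\omega$ be the skew-symmetric connection matrix of $\nabla$, and let $\theta=\mathrm{diag}(\theta_1,\dots,\theta_n)$ be the matrix of one-forms $X\mapsto X*$. The $\theta_i$ form a coframe. Equation \eqref{eq:shift} and the condition on $E$ read
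\begin{equation}\label{eq:pfaff}
\rd K=[\nu\theta-\omega,K]+\tfrac12(\theta K+K\theta),\qquad
\rd E=\big(\tfrac{1-d}2\,\theta-\omega\big)E .
\end{equation}
The coefficient of $\nu^{m+1}$ shows that $K_m=\mathrm{diag}(u_i)$. The coefficient of $\nu^m$ gives
\[
\theta_i=\frac{\rd u_i}{u_i},\qquad (u_j-u_i)\,\omega_{ij}=(K_{m-1})_{ij}\,(\theta_i-\theta_j).
\]
So the $u_i$ are coordinates. Where they are distinct, \eqref{eq:pfaff} expresses all first derivatives of $(K,E)$ as fixed holomorphic functions of $(K,E)$. Hence $(K,E)$ is determined by its value at $p$. Finally, $g=\sum_iE_i^2\theta_i^2$, and the idempotents are $u_i\partial_{u_i}$.
\end{proof}

\subsection{Coupling Frobenius manifolds}

Let $(M,o)$ be a product of germs of Frobenius manifolds, possibly of different charges. On $T_oM$ let $\eta$, $U$ and $\mu^0$ be the direct sums of the metrics and of the operators $U$ and $\mu$ of the factors. Assume that $U$ is scalar on each factor. Assume also that, on each eigenspace of $U$, no two eigenvalues of $\mu^0$ differ by a non-zero integer.

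\begin{lem}\label{lem:couple}
Let $\mu$ be a skew-symmetric operator on $T_oM$ with the same diagonal blocks as $\mu^0$, relative to the eigenspaces of $U$. Let $\zeta$ be an invertible element of the algebra $T_oM$ with $\mu\zeta=-\frac d2\zeta$. Then $(M,o)$ has a Frobenius structure of charge $d$, with the given product and Euler field, whose metric and operator $\mu$ at $o$ are identified with $\eta$ and $\mu$ by $X\mapsto X\circ\zeta$.
\end{lem}

\begin{proof}
Let $\cD^0=\rd+z^{-1}C+(\mu^0-z^{-1}U)\,\rd z/z$ be the direct sum of the structure connections of the factors, written in a flat frame over $M$. Let $\cD^0_o$ be its restriction to $\{o\}\times\bbC$, and put $\cD_o=\rd+(\mu-z^{-1}U)\,\rd z/z$. A formal gauge transformation $\widehat\Psi=1+\sum_{j\ge1}\widehat\Psi_jz^j$ from $\cD^0_o$ to $\cD_o$ is a solution of
\[
[U,\widehat\Psi_{j+1}]=j\widehat\Psi_j+\mu\widehat\Psi_j-\widehat\Psi_j\mu^0,\qquad j\ge0 .
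\]
By our assumptions there is exactly one. Uniqueness gives $\widehat\Psi(-z)^\sT\widehat\Psi(z)=1$.

Cover a punctured disc by small, cyclically ordered sectors $\Sigma_s$, permuted by $z\mapsto-z$, and write $\Sigma_{\bar s}=-\Sigma_s$. By the Hukuhara--Turrittin existence theorem \cite{Wa}, $\widehat\Psi$ is the asymptotic expansion of a holomorphic gauge transformation $\Psi_s$ on each $\Sigma_s$. We choose half of these and define the others by $\Psi_{\bar s}(-z)^\sT\Psi_s(z)=1$.

The matrices $G_s=\Psi_s^{-1}\Psi_{s+1}$ are horizontal automorphisms of $\cD^0_o$ which are asymptotic to $1$. Since $\cD^0_o$ has the fundamental solution $z^{-\mu^0}\re^{-U/z}$, we have $G_s-1=O(\re^{-\epsilon/|z|})$ for some $\epsilon>0$, after shrinking the sectors. Extend $G_s$ over $M$ by $\cD^0$-parallel transport. At a point $t\in M$ this changes the bound by a factor $\re^{O(|t|)/|z|}$. So $G_s$ is still asymptotic to $1$, uniformly for $t$ near $o$. The identity $G_{\bar s}(-z)^\sT G_s(z)=1$ also persists.

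By the Malgrange--Sibuya theorem with parameters \cite[\S II.6]{Sab}, such a cocycle has the form $G_s=\Phi_s^{-1}\Phi_{s+1}$, where the $\Phi_s(t,z)$ are holomorphic and have a common invertible asymptotic expansion in $z$. Multiplying on the left by a holomorphic matrix in $z$, we may assume that $\Phi_s(o,z)=\Psi_s(z)$. The connections $\Phi_s\cD^0\Phi_s^{-1}$ glue to a flat connection $\cD$ with a pole of Poincar\'e rank one along $z=0$. The matrices $\Phi_{\bar s}(-z)^{-\sT}\Phi_s(z)^{-1}$ glue to a flat non-degenerate pairing between the fibres at $z$ and $-z$. Over $o$ we recover $\cD_o$ and $\eta$.

Now $\cD_o$ lives on the trivial bundle over $\bbP^1$ and has a logarithmic pole at infinity. Logarithmic lattices extend uniquely in isomonodromic families, and triviality on $\bbP^1$ is an open condition \cite[Lemma~2.6]{HM}, \cite[\S VI.2]{Sab}. So there is a frame, equal to the given one over $o$, in which the pairing is $\eta$ and
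\[
\cD=\rd+z^{-1}C'+(\mu-z^{-1}U')\,\rd z/z .
\]
Here $(C',U')$ is independent of $z$ and is conjugate to $(C,U)$. The map $X\mapsto C'_X\zeta$ is an isomorphism near $o$, and $\zeta$ is an eigenvector of $\mu$. By \cite[Thm.~VII.3.6]{Sab}, under these two conditions the map pulls $\eta$ back to a Frobenius metric, for the product given by $C'_{X\circ Y}=C'_XC'_Y$ and the Euler field given by $C'_E=U'$. These are the original product and Euler field. Flatness of $\cD$ gives $\partial_X(U'\zeta)=(\frac{2-d}{2}-\mu)C'_X\zeta$, which identifies the charge and the operator $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

The first assertion is Proposition~\ref{prop:stratum}. For the converse, let $\dagger$ denote the $g$-adjoint. The connections $\nabla^\kappa$ and $\nabla^{-\kappa}$ are dual, so $K(-\nu)^\dagger$ also satisfies \eqref{eq:shift}. The operator $U:=K_m$ is self-adjoint by Lemma~\ref{lem:unique}. After averaging we may thus assume, without changing $U$, that
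\[
K(-\nu)^\dagger=(-1)^mK(\nu).
\]
The monic polynomial $\delta(\nu)=\det K(\nu)/\det U$ has degree $nm$ and the parity of its degree. It is constant on $N$, because \eqref{eq:shift} gives $\rd\log\det K=\tr\theta$.

Choose an odd prime $k\ge nm+2$ so large that none of the numbers
\[
r_j=\frac jk-\frac12,\qquad j=1,\dots,k-1,
\]
is a zero of $(\nu^2-d^2/4)\,\delta(\nu)$. Set
\[
f(\nu)=\frac{\nu^{\,k+m-nm-2}\,(\nu^2-d^2/4)\,\delta(\nu)}{\prod_j(\nu-r_j)} .
\]
Then $f\sim\nu^{m+1}$ at infinity, and $f(-\nu)=(-1)^{m+1}f(\nu)$.

Fix a semisimple point $p$ at which the $u_i$ are distinct. Give $W=T_pN$ the metric $\eta=g(U\,\cdot\,,\cdot)$, with transpose $\sT$, and put $S(\nu)=f(\nu)K(\nu)^{-1}U$ at $p$. Then $S(\nu)^\sT=-S(-\nu)$. Since $\delta K^{-1}$ is a polynomial, we also have $S(-d/2)=0$ and
\[
S(\nu)=\nu-\mu_1+\sum_{j=1}^{k-1}\frac{S_j}{\nu-r_j},\qquad \mu_1^\sT=-\mu_1,\qquad S_j^\sT=S_{k-j},
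\]
with every $S_j$ invertible.

Let $W_0$ be the tangent space at the origin of the product of $n$ copies of the Frobenius manifold $A_{k-1}$. As an algebra it is $(\bbC[w]/w^{k-1})^n$. It is the sum of the spaces $W_j=\bbC^nw^{j-1}$, and the metric pairs $W_j$ with $W_{k-j}$ by the standard form on $\bbC^n$. The operator $\mu_0$ of this product acts on $W_j$ by $r_j$, and its Euler field vanishes at the origin.

For $j<k/2$ choose isomorphisms $B_j:\bbC^n\to W$, and put $B_{k-j}=(B_j^{-1}S_j)^\sT$. Then $B_jB_{k-j}^\sT=S_j$ for all $j$. With $B=(B_j):W_0\to W$, define the skew-symmetric operator
\[
\mu=\begin{pmatrix}\mu_1&B\\-B^\sT&\mu_0\end{pmatrix}\quad\text{on }W\oplus W_0 .
\]
By construction $S(\nu)=\nu-\mu_1+B(\nu-\mu_0)^{-1}B^\sT$ is a Schur complement of $\nu-\mu$. This has two consequences. First, the $W$-block of $(\nu-\mu)^{-1}$ is $S(\nu)^{-1}$. Second, the vector
\[
\zeta=\big(\zeta_1,\ (\tfrac d2+\mu_0)^{-1}B^\sT\zeta_1\big),\qquad \zeta_1=U^{-1}E,
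\]
satisfies $\mu\zeta=-\frac d2\zeta$. Its $W_1$-component is a non-zero multiple of $B_1^{-1}S_1\zeta_1$. We choose $B_1$ so that all $n$ coordinates of this component are non-zero.

Identify $W$ isometrically with the tangent space of $A_1^n$ at $(u_1,\dots,u_n)$, by matching the eigenlines of $U$ with the coordinate axes. Then $\zeta$ is invertible in $W\oplus W_0$. The diagonal entries of $\mu_1$ vanish, and $|r_i-r_j|<1$. So Lemma~\ref{lem:couple} applies, and it gives a Frobenius structure on $M=A_1^n\times A_{k-1}^n$. The submanifold $D=A_1^n\times\{0\}$ is a discriminant stratum.

The map $X\mapsto X\circ\zeta$ identifies $T_oD$ with $T_pN$, and it respects $\eta$ and $U$, hence $g$. It sends the $*$-idempotents $u_i\partial_{u_i}$ to the components of $E$, so it respects $*$. It also identifies $K_D(\nu)$ with $US(\nu)^{-1}=K(\nu)/f(\nu)$. After clearing a common scalar denominator, $K_D$ and $K/f$ become shift operators on $D$ and $N$ which agree at the base points. Lemma~\ref{lem:unique} now gives an isomorphism of germs $(D,o)\cong(N,p)$ which respects $U$. This proves Theorem~\ref{thm:B}.\qed

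\section{Rigidity of the $\vee$-connection}\label{sec:rigid}

From now on $\RR$ is an irreducible $\vee$-system with $n\ge3$.

\subsection{Preliminaries}

In the rational case put $W=\fh$ and $X=N$. In the trigonometric case put $W=\fh\oplus\bbC E$, and let $X$ be the complement of the mirrors in the torus $\fh/2\pi\ri\Lambda^\vee$. In both cases $X$ is a smooth affine variety, and $\theta(\xi)=\xi*$ defines an $\End W$-valued one-form on it:
\begin{equation}\label{eq:theta}
\theta=\sum_H\rho_H\,\omega_H+A,\qquad \rho_H=a_H\,e_He_H^\sT .
\end{equation}
Here $e_H\in\fh_\bbR$ is a unit normal, chosen equal for parallel mirrors. In the rational case $\omega_H=\rd\log(e_H,x)$ and $A=0$. In the trigonometric case the sum is over the mirrors in the torus. Each of these is $\{\re^{\alpha_H}=\zeta_H\}$ with $\alpha_H\in\Lambda$ primitive, and
\[
\omega_H=\rd\log\big(\re^{\alpha_H/2}-\zeta_H\re^{-\alpha_H/2}\big),\qquad
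A_\xi=\xi E^*+b\,E\xi^\sT,\qquad E^*=\rd x_{l+1}.
\]

The operators $\rho_H$ and $A_\xi$ act irreducibly on $W$. Indeed, an invariant subspace is preserved by the projector $P=\sum_{H\ni0}\rho_H$ onto $\fh$. It contains each $e_H$ to which it is not orthogonal, so it meets $\fh$ in $0$ or $\fh$. In the trigonometric case the $A_\xi$ preserve neither $\fh$ nor $\bbC E$.

Associativity says that $\theta\wedge\theta=0$. Taking the residue along $H$ gives
\begin{equation}\label{eq:res1}
[\rho_H,\theta(\xi)]=0\quad\text{on }H,\qquad\xi\perp e_H .
\end{equation}
Let $p$ be a component of the intersection of two non-parallel mirrors, and put $\rho_p=\sum_{H\supset p}\rho_H$. A second residue gives
\begin{equation}\label{eq:res2}
[\rho_H,\rho_p]=0,\qquad H\supset p .
\end{equation}
Let $\Pi_p$ be the orthogonal projector onto the plane normal to $p$. By \eqref{eq:res2}, either $p$ lies on exactly two mirrors and these are orthogonal, or $p$ lies on at least three mirrors and $\rho_p=\frac12\big(\sum_{H\supset p}a_H\big)\Pi_p$.

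In the trigonometric case, for $\xi\in\fh_\bbR$ we write
\[
R_\xi=\lim_{s\to+\infty}\theta(\xi)\big|_{x+s\xi}=A_\xi+\frac12\sum_{\alpha}c_\alpha|\alpha(\xi)|\,\alpha\alpha^\sT .
\]
On each closed chamber of the arrangement $\{\alpha=0\}$ in $\fh_\bbR$, this is the restriction of a linear family of commuting operators. We call $\xi$ \emph{regular} if it lies in an open chamber.

\begin{prop}\label{prop:rigid}
Let $\dot\theta=\sum_H\dot\rho_H\omega_H+\dot A$ have constant coefficients in $\End W$, with $\dot A=0$ in the rational case. Assume that
\begin{enumerate}
\item[(a)] $\theta\wedge\dot\theta+\dot\theta\wedge\theta=0$;
\item[(b)] $\dot\rho_H\in[\End W,\rho_H]$ for all $H$;
\item[(c)] in the trigonometric case, $\tr\dot R_\xi=\tr(R_\xi\dot R_\xi)=0$ for all regular $\xi\in\Lambda^\vee$, where $\dot R_\xi$ is the corresponding limit of $\dot\theta(\xi)$.
\end{enumerate}
Then $\dot\theta=[Z,\theta]$ for some $Z\in\End W$.
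\end{prop}

The hypotheses are unchanged when we add a term $[Z,\theta]$ to $\dot\theta$, and we call this a change of gauge. By (a), the linearisations of \eqref{eq:res1} and \eqref{eq:res2} hold. The second one reads
\begin{equation}\label{eq:lin2}
[\dot\rho_H,\rho_p]+[\rho_H,\dot\rho_p]=0,\qquad H\supset p .
\end{equation}

\subsection{Case I: rational systems}

The argument has two steps. The first is a sum-of-squares identity, in the spirit of the variational approach of \cite{dBPV}. The second is a count in the real projective plane.

\begin{proof}[Proof of Proposition~\ref{prop:rigid} in the rational case]
We only use (b) and \eqref{eq:lin2}. Both are stable under complex conjugation and transposition. So we may assume, for a sign $\sigma=\pm1$, that
\[
\dot\rho_H=a_H\big(v_He_H^\sT+\sigma\,e_Hv_H^\sT\big),\qquad v_H\in\fh_\bbR,\quad v_H\perp e_H .
\]
Set $B=\sum_Ha_Hv_He_H^\sT$ and $B_p=\sum_{H\supset p}a_H(\Pi_pv_H)e_H^\sT$. Any two distinct mirrors contain exactly one $p$, so
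\begin{equation}\label{eq:squares}
\tr B^2=\sum_{H\ne H'}a_Ha_{H'}(e_H,v_{H'})(e_{H'},v_H)=\sum_p\tr B_p^2 .
\end{equation}

\emph{Step 1: in a suitable gauge all $B_p$ vanish.} Suppose that $p$ lies on at least three mirrors. Multiplying \eqref{eq:lin2} by $\Pi_p$ on both sides shows that $\Pi_p\dot\rho_p\Pi_p=B_p+\sigma B_p^\sT$ commutes with $\rho_H$ for all $H\supset p$. This operator is therefore scalar on the plane. It is traceless, so $B_p^\sT=-\sigma B_p$.

Suppose instead that $p$ lies only on $H$ and $H'$. Then \eqref{eq:lin2} gives $(v_{H'},e_H)=-\sigma(v_H,e_{H'})$, so $\tr B_p^2=-2\sigma a_Ha_{H'}(v_H,e_{H'})^2$. In both cases $-\sigma\tr B_p^2\ge0$, with equality only if $B_p=0$.

A real change of gauge with $Z^\sT=-\sigma Z$ adds to $v_H$ the component of $Ze_H$ orthogonal to $e_H$. Choose the gauge which minimises $\sum a_H|v_H|^2$. Then $\tr(BZ^\sT)=0$ for all such $Z$, so $B^\sT=\sigma B$ and $-\sigma\tr B^2\le0$. By \eqref{eq:squares}, every $B_p$ is zero.

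\emph{Step 2: in this gauge all $v_H$ vanish.} Call $H\supset p$ \emph{active} at $p$ if $\Pi_pv_H\ne0$. Write $\Pi_pv_H=s_HJe_H$, where $J$ is a rotation of the plane by a right angle. Then $B_p=0$ reads $\sum_{H\supset p}a_Hs_H\,e_He_H^\sT=0$. The squares of at most three pairwise non-proportional linear forms are linearly independent. Hence
\begin{equation}\label{eq:four}
\text{at each $p$, either no mirror or at least four mirrors are active.}
\end{equation}

Suppose that some $v_H$ is non-zero. Since the normals span $\fh$, there are active mirrors at some $p_0$. As $\RR$ is irreducible and $l\ge3$, there is a mirror $H_1$ whose normal is neither contained in nor orthogonal to the plane $\im\Pi_{p_0}$. Let $L$ be the real three-dimensional space spanned by this plane and $e_{H_1}$. We view the mirrors with $e_H\in L$ as lines in $\bbP(L)$.

Let $\cB$ be the set of these lines for which $v_H$ is not orthogonal to $L$. Every line which is active at a point of $\bbP(L)$ belongs to $\cB$. Conversely, a line of $\cB$ is active at all of its intersection points with at most one exception, because only one plane in $L$ is orthogonal to $v_H$.

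We claim that some line of $\cB$ misses $p_0$. Otherwise, by \eqref{eq:four}, no line is active at any other point. So each line active at $p_0$ has at most one further intersection point. One of these lines, say $H$, is not orthogonal to $H_1$, so a third line $H_2$ passes through $H\cap H_1$. Any other line active at $p_0$ meets $H_1$ and $H_2$ in two distinct points different from $p_0$. This is a contradiction.

A line of $\cB$ which misses $p_0$ contains at least four intersection points of $\cB$. It is active at one of them, so by \eqref{eq:four} at least three lines of $\cB$ miss $p_0$. Consequently every line of $\cB$ contains at least three intersection points of $\cB$, except possibly one line through $p_0$, which contains two. Let $t_j$ be the number of points lying on exactly $j$ lines of $\cB$. On each line, all intersection points but at most one have multiplicity at least four. Therefore
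\[
\sum_{j\ge4}j\,t_j\ge2|\cB|-1,\qquad 2t_2\le|\cB| .
\]
Melchior's inequality \cite{Me} states that $t_2\ge3+\sum_{j\ge4}(j-3)t_j$ for any finite non-concurrent set of real projective lines. Since $j-3\ge j/4$ for $j\ge4$, it gives $t_2\ge3+(2|\cB|-1)/4>|\cB|/2$. This contradiction completes the proof.
\end{proof}

\subsection{Case II: trigonometric systems}

Here the constant term $A$ does most of the work.

\begin{proof}[Proof of Proposition~\ref{prop:rigid} in the trigonometric case]
Blocks will refer to $W=\fh\oplus\bbC E$. By an off-diagonal change of gauge we make $\dot P=\sum_{H\ni0}\dot\rho_H$ block-diagonal. For $H\ni0$, summing \eqref{eq:lin2} over those $p\subset H$ which contain $0$ gives
\[
[\dot\rho_H,P]+[\rho_H,\dot P]=0 .
\]
The first term is off-diagonal and the second is block-diagonal, so both vanish. Thus $\dot\rho_H$ is block-diagonal for $H\ni0$, and $\dot P$ is scalar on $\fh$. By (b), both diagonal blocks of $\dot P$ are traceless, so $\dot P=0$.

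A further change of gauge by $Z\in\End\fh$ preserves these properties, and we use it to achieve $\dot A_\xi E\in\bbC E$ for all $\xi$. For a mirror with normal $e=e_H$ we can now write
\[
\dot\rho_H=a_H\big(ve^\sT+ew^\sT+s\,Ee^\sT+s'eE^*\big),\qquad
\dot A_\xi=T_\xi+E(L\xi)^\sT+\tau_\xi EE^*,
\]
where $v,w\in\fh$ are orthogonal to $e$, and $T_\xi,L\in\End\fh$.

In the linearisation of \eqref{eq:res1}, let the point of $H$ tend to infinity in two opposite generic real directions, and average the two limits. The terms containing the $\omega_{H'}$ cancel, and we obtain $[\rho_H,\dot A_\xi]+[\dot\rho_H,A_\xi]=0$ for $\xi\perp e$. In blocks,
\begin{equation}\label{eq:blocks}
[ee^\sT,T_\xi]+bs'e\xi^\sT-s\,\xi e^\sT=0,\qquad (w,\xi)=0,\qquad (L\xi,e)+b(v,\xi)=0 .
\end{equation}
As $l\ge2$, the first equation shows that $s$ and $s'$ depend only on $e$. They vanish for the mirror through $0$ with this normal, so they always vanish. The second equation gives $w=0$. The third says that $v=v_H$ is the component of $Ge_H$ orthogonal to $e_H$, where $G=-L^\sT/b$. Then
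\[
0=\tr\big(\dot P\,\overline G^{\sT}\big)=\sum_{H\ni0}a_H|v_H|^2 .
\]
So all $\dot\rho_H$ vanish, and each $e_H$ is an eigenvector of $G$. Two normals which are neither parallel nor orthogonal span a plane containing a third normal, so they have the same eigenvalue. By irreducibility $L$ is a scalar $\lambda$.

The second condition in (c) now reads
\[
\frac12\sum_\alpha c_\alpha|\alpha(\xi)|\,(\alpha,T_\xi\alpha)+\lambda(\xi,\xi)=0 .
\]
It holds for all $\xi\in\fh_\bbR$, by homogeneity and continuity. The sum is odd in $\xi$, so $\lambda=0$. Comparing the polynomials on the two sides of a wall gives $(e,T_\xi e)=0$ for all $\xi$ and all normals $e$. Hence $\tr T_\xi=0$ by \eqref{eq:frame}, and $\tau_\xi=0$ by the first condition in (c). By \eqref{eq:blocks} we also get $T_\xi e=0$ for $\xi\perp e$.

Finally, applying (a) to the vector $E$ gives $T_\xi\xi'=T_{\xi'}\xi$. So $T_e$ kills $e^\perp$, that is, $T_e=z_ee^\sT$ with $z_e=T_ee$. The same symmetry gives $(e,e')(z_e-z_{e'})=0$, so $z_e$ does not depend on $e$. It is orthogonal to every $e$, and hence it is zero. Thus $\dot\theta=0$.
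\end{proof}

\section{Periodicity and the Saito metric}\label{sec:periodic}

Put $\kappa=h(\nu-\frac12)$, and in the trigonometric case remove the factor $\re^{hx_{l+1}}$ from $K$. Equation \eqref{eq:shift} for $N^{(h)}$ then becomes the following equation on $X$:
\begin{equation}\label{eq:shiftX}
\rd K=(\kappa+h)\,\theta K-\kappa\,K\theta .
\end{equation}
We first show that any non-zero solution which is polynomial in $\kappa$ has invertible leading coefficient. We then construct such a solution.

\subsection{The leading coefficient}

\begin{lem}\label{lem:split}
The product $*$ is generically semisimple. Near a generic point of $H\cap\ri\fh_\bbR$ there are holomorphic, mutually annihilating projectors $\pi_1,\dots,\pi_n$ of rank one such that $\theta=\sum_i\theta_i\pi_i$. The forms $\theta_1-a_H\omega_H,\theta_2,\dots,\theta_n$ are holomorphic there.
\end{lem}

\begin{proof}
We first show that $b<0$ in the trigonometric case. Let $s_\alpha$ be the sign of $\alpha$ on a chamber, and put $Q_\xi=\frac12\sum c_\alpha s_\alpha\alpha(\xi)\alpha\alpha^\sT$. The operators $A_\xi+Q_\xi$ commute, so
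\[
[Q_\xi,Q_{\xi'}]+b\,(\xi\xi'^{\sT}-\xi'\xi^\sT)=0 .
\]
Take the $(\xi,\xi')$ matrix entry, and sum over $\xi,\xi'$ in an orthonormal basis. This gives
\[
4b\,l(l-1)=-\sum_{\alpha,\beta}c_\alpha c_\beta\,s_\alpha s_\beta\,(\alpha,\beta)\big(|\alpha|^2|\beta|^2-(\alpha,\beta)^2\big).
\]
Now average over the chambers, weighted by solid angle. The mean of $s_\alpha s_\beta$ is $1-2\phi/\pi$, where $\phi$ is the angle between $\alpha$ and $\beta$, and this has the sign of $(\alpha,\beta)$. Some pair is neither parallel nor orthogonal, so $b<0$.

Give $W$ the positive Hermitian form which extends $(\,,)$, with $E\perp\fh$ and $|E|^2=-1/b$ in the trigonometric case. At points of $\ri\fh_\bbR$ the operators $\theta(\xi)$, $\xi\in\fh_\bbR$, are skew-Hermitian. So the product is semisimple there.

Let $t$ be the affine equation of $H$ with $\rd t(e_H)=1$. Near a generic point of $H\cap\ri\fh_\bbR$, the operators $t\,\theta(e_H)$ and $\theta(\xi)$, for real $\xi\perp e_H$, are holomorphic and commute. At that point the first one is $\rho_H$, and the others are skew-Hermitian. They preserve $e_H^\perp\subset W$, where $E$ is a cyclic vector for them since $\theta(\xi)E=\xi$. Their joint spectrum is therefore simple, and we let $\pi_i$ be the spectral projectors, with $\pi_1=e_He_H^\sT$ on $H$. The last assertion follows from $\theta_i=\tr(\pi_i\theta)$.
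\end{proof}

\begin{lem}\label{lem:idempotent}
A holomorphic projector $\pi$ on the universal cover of $X$ which commutes with $\theta$ is $0$ or $1$.
\end{lem}

\begin{proof}
Since $\pi$ commutes with all multiplications, it is multiplication by $\pi E$. In particular it is $g$-self-adjoint. Near the points in Lemma~\ref{lem:split}, each branch of $\pi$ is a sum of some of the $\pi_i$, so it is single-valued and extends across $H$. The fundamental group of the complement of the mirrors in $\fh$ is generated by meridians, so $\pi$ is single-valued on this complement. It extends across an open piece of each mirror, and hence it extends holomorphically to $\fh$.

On $H$ the projector $\pi$ commutes with $\rho_H$, so $\pi e_H=\epsilon_He_H$ with $\epsilon_H\in\{0,1\}$. Two non-parallel mirrors meet. If they are not orthogonal, self-adjointness gives $\epsilon_H=\epsilon_{H'}$. By irreducibility all the $\epsilon_H$ agree, and after replacing $\pi$ by $1-\pi$ we may assume that they vanish. Then $\pi\theta$ is holomorphic on $\fh$.

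The coefficients of the characteristic polynomial of $\theta(\xi)$ on $\im\pi$ are thus entire functions. Restrict them to a generic complex line, with rational direction in the trigonometric case. On this line $\theta$ is bounded outside disjoint discs of a fixed radius around its poles. By the maximum principle and Liouville's theorem the coefficients are constant on the line. So they are constant on $\fh$.

If $\pi\ne0$, it follows that a fixed linear form $\ell$ is a joint eigenvalue of $\theta$ at every point. In the rational case $\ell=0$ by homogeneity, which contradicts $\theta(E)=1$. In the trigonometric case a joint eigenvector $w$ satisfies $g(w,\xi)=g(w,\theta(\xi)E)=\ell(\xi)g(w,E)$. So it spans a line which does not depend on the point, and this contradicts the irreducibility of \eqref{eq:theta}.
\end{proof}

\begin{prop}\label{prop:leading}
Let $K\ne0$ be a solution of \eqref{eq:shiftX} on the universal cover of $X$ which is polynomial in $\kappa$. Then its leading coefficient $U$ commutes with $\theta$ and is everywhere invertible. On the semisimple locus its eigenvalues satisfy $\rd u_i=h\,u_i\theta_i$, where the $\theta_i$ are the corresponding eigenvalues of $\theta$.
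\end{prop}

\begin{proof}
The two top coefficients of \eqref{eq:shiftX} give $[\theta,U]=0$ and $\rd U=h\theta U+[\theta,K_{m-1}]$. Taking the trace against the spectral projectors of $\theta$ gives the equation for $u_i$.

Let $r$ be the generic number of non-zero eigenvalues of $U$. We have $r\ge1$, since $U$ is non-zero and generically diagonalisable. Their product $F$ is, up to sign, a coefficient of the characteristic polynomial, so it is holomorphic. On a dense open set $\rd\log F$ is $h$ times a sum of eigenvalues of $\theta$. It is therefore locally bounded, and so $F$ has no zeros. Hence the spectral projector of $U$ onto its non-zero eigenvalues is holomorphic everywhere. By Lemma~\ref{lem:idempotent} it is the identity.
\end{proof}

\subsection{Periodicity of the monodromy}

\begin{lem}\label{lem:boundary}
In the trigonometric case, suppose that the weights are rational. Then the eigenvalues of the operators $R_\xi$, $\xi\in\Lambda^\vee$, are rational numbers with a common denominator.
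\end{lem}

\begin{proof}
On each closed chamber the eigenvalues are given by linear forms in $\xi$. So it suffices to prove rationality when $\xi\in\Lambda^\vee$ spans an edge of a chamber. In that case $\xi^\perp\subset\fh$ is spanned by normals $e=e_H$. For each of these, \eqref{eq:res1} gives $R_\xi e=\lambda e$ for some $\lambda$.

Restrict the form $(e,\theta e)$ to the curve $z\mapsto x+\xi\log z$, with $x\in H$ generic. The result is a rational form with residue $-\lambda$ at both $0$ and $\infty$. Its other residues are of the form $(e,\rho_pe)-a_H$, and these are rational by the description of $\rho_p$ after \eqref{eq:res2}. So $\lambda\in\bbQ$.

It remains to treat the two eigenvalues on $W/\xi^\perp$. With $Q$ as in the proof of Lemma~\ref{lem:split}, the vector $(A_e+Q_e)e$ is also an eigenvector of $R_\xi$ with eigenvalue $\lambda$. Its $E$-component is $b\ne0$, so one of the two eigenvalues is $\lambda$. The other is rational because $\tr R_\xi=\frac12\sum_H|\alpha_H(\xi)|a_H$ is rational.
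\end{proof}

\begin{thm}\label{thm:periodic}
Suppose that the weights are rational. Then there is a positive integer $h$, with all $ha_H\in\bbZ$, for which \eqref{eq:shiftX} has a non-zero solution in $\End W\otimes\mathcal O(X)[\kappa]$.
\end{thm}

\begin{proof}
Let $h_0$ be a common denominator of the weights and of the eigenvalues in Lemma~\ref{lem:boundary}, and put $q=\re^{2\pi\ri\kappa/h_0}$. Let $\varphi_\kappa$ be the monodromy representation of $\rd-\kappa\theta$. It is an entire function of $\kappa$.

The points $(\varphi_\kappa,q)$ lie in the closed, conjugation-invariant subscheme
\[
\cZ\subset\mathrm{Hom}\big(\pi_1X,\mathrm{GL}(W)\big)\times\bbC^\times
\]
defined by the following conditions. For a meridian $\gamma_H$, the $2\times2$ minors of $\varphi(\gamma_H)-1$ vanish and $\det\varphi(\gamma_H)=q^{h_0a_H}$. In the trigonometric case, for each regular $\xi\in\Lambda^\vee$ let $\gamma_\xi$ be a large circle on a curve $z\mapsto x+\xi\log z$. We require $\varphi(\gamma_\xi)$ to have characteristic polynomial $\prod_\lambda(t-q^{h_0\lambda})$, where $\lambda$ runs over the eigenvalues of $R_\xi$.

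\emph{Step 1: rigidity.} Fix a small irrational $\kappa_0$, with image $q_0$. We claim that the tangent space of the fibre $\cZ_{q_0}$ at $\varphi_{\kappa_0}$ is the tangent space of the conjugation orbit.

Choose a smooth projective compactification of $X$ with normal crossing boundary. The form $\theta$ is logarithmic on it. Since $\kappa_0$ is small, no residue of the induced connection on $\End W$ has a positive integer eigenvalue. By Deligne's comparison theorem \cite{De}, the logarithmic de Rham complex then computes the cohomology of this local system. The compactification is rational, so it has $H^1(\mathcal O)=0$. Hence every class in degree one is represented by a global logarithmic one-form. Such a form is a constant linear combination of logarithmic differentials of units on $X$.

Thus every first-order deformation of $\varphi_{\kappa_0}$ is conjugate to the monodromy of $\rd-\kappa_0(\theta+\varepsilon\dot\theta)$ over $\bbC[\varepsilon]/\varepsilon^2$, where $\dot\theta$ is as in Proposition~\ref{prop:rigid} and satisfies (a). Suppose that the deformation is tangent to $\cZ_{q_0}$.

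By non-resonance, its value on $\gamma_H$ is conjugate to $\exp2\pi\ri\kappa_0(\rho_H+\varepsilon\dot\rho_H)$. The conditions on the minors and on the determinant force the two diagonal blocks of $\dot\rho_H$, relative to $\bbC e_H\oplus e_H^\perp$, to vanish. This is (b).

Its value on $\gamma_\xi$ has the characteristic polynomial of $\exp2\pi\ri\kappa_0(R_\xi+\varepsilon\dot R_\xi)$. Distinct eigenvalues of $R_\xi$ have distinct exponentials, since $\kappa_0$ is irrational. So the characteristic polynomial of $R_\xi+\varepsilon\dot R_\xi$ is also independent of $\varepsilon$, which gives (c). The claim now follows from Proposition~\ref{prop:rigid}.

\emph{Step 2: periodicity.} Let $Y\subset\cZ$ be the Zariski closure of the set of all conjugates of the points $(\varphi_\kappa,q)$. It is irreducible. By Step 1, its dimension exceeds that of the orbit of $\varphi_{\kappa_0}$ by at most one. So any two invariant functions on $Y$ are algebraically dependent. In particular, for each $\gamma\in\pi_1X$ the entire function $\chi(\kappa)=\tr\varphi_\kappa(\gamma)$ is algebraic over $\bbC(q)$.

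The functions $\chi(\kappa+jh_0)$, $j\in\bbZ$, are then roots of a single non-zero polynomial over $\bbC(q)$, so two of them coincide. Since $\pi_1X$ is finitely generated, finitely many traces determine the character. Hence there is a positive multiple $h$ of $h_0$ such that $\varphi_\kappa$ and $\varphi_{\kappa+h}$ have the same character for all $\kappa$.

As $\kappa\to0$, the operators $(\varphi_\kappa(\gamma)-1)/\kappa$ tend to the periods of $\theta$. These span the same space as the $\rho_H$ and $A_\xi$, so they generate $\End W$. It follows that $\varphi_\kappa$ is irreducible for $\kappa$ outside a discrete set, and for such $\kappa$ we have $\varphi_\kappa\cong\varphi_{\kappa+h}$.

\emph{Step 3: the shift operator.} This step is the passage from periodic monodromy to a periodic pencil; cf.\ \cite{EV}. The connections have regular singularities, so an isomorphism of their monodromies is a solution of \eqref{eq:shiftX} in $\End W\otimes\mathcal O(X)$ \cite{De}. This space has countable dimension. So one finite-dimensional subspace contains non-zero solutions for infinitely many $\kappa$. On that subspace \eqref{eq:shiftX} is a finite linear system whose coefficients are polynomial in $\kappa$. It therefore has a non-zero solution over $\bbC(\kappa)$, and we clear denominators.
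\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The implication (iii)$\Rightarrow$(ii) is clear.

Assume (ii). By Proposition~\ref{prop:stratum}, equation \eqref{eq:shiftX} has a non-zero local solution $K$ which is polynomial in $\kappa$, say of degree $m$. The system is linear and flat, so $K$ continues to the universal cover of $X$, and it remains polynomial in $\kappa$. Near a point of $H$ as in Lemma~\ref{lem:split}, Proposition~\ref{prop:leading} gives $U=\sum u_i\pi_i$. If $t$ is a local equation of $H$, then
\begin{equation}\label{eq:local}
t^{-ha_H}u_1,\ u_2,\ \dots,\ u_n\quad\text{are holomorphic and non-zero.}
\end{equation}
Let $K'$ be the continuation of $K$ once around $H$. Then $K'-K$ solves \eqref{eq:shiftX}, and its coefficient of $\kappa^m$ is $(\re^{2\pi\ri ha_H}-1)u_1\pi_1$. This operator is not invertible, so it vanishes by Proposition~\ref{prop:leading}. Hence $ha_H\in\bbZ$ for every $H$. Summing over $H\ni0$ gives $hl\in\bbZ$. So $h$ is rational, and (i) follows.

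Assume (i). By Theorem~\ref{thm:periodic} and Proposition~\ref{prop:leading}, $N^{(h)}$ has a shift operator for some positive integer $h$. It is generically semisimple by Lemma~\ref{lem:split}. Theorem~\ref{thm:B} now gives (iii). Up to a constant factor the Saito metric is $g(U\,\cdot\,,\cdot)$ in the rational case, and $\re^{hx_{l+1}}g(U\,\cdot\,,\cdot)$ in the trigonometric case.

The matrix $U$ is regular on $X$, and by \eqref{eq:local} it has no pole along any mirror. So its entries are polynomials, respectively Fourier polynomials. By Proposition~\ref{prop:leading} we have $\rd\log\det U=h\tr\theta$, and this integrates to \eqref{eq:det}.

It remains to see that $n_\alpha\in\bbZ$. In the rational case $n_\alpha=ha_H$ for $H=\{\alpha=0\}$. In the trigonometric case the mirror $H=\{\alpha=2\pi\ri\}$ has $ha_H=\sum_{j\ge1}n_{j\alpha}$, where $n_\beta=0$ for $\beta\notin\RR$. Integrality follows by descending induction on $|\alpha|$.\qed

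\begin{rmk}
By Proposition~\ref{prop:leading}, the canonical coordinates of $*$ are $h^{-1}\log u_i$, plus $x_{l+1}$ in the trigonometric case. The $u_i$ are the roots of the monic polynomial $\det(\lambda-U)$, whose coefficients are polynomials or Fourier polynomials in $x$. So every irreducible $\vee$-system with $n\ge3$ and rational weights has an algebraic Lyashko--Looijenga map, as the strata of Coxeter and extended affine Weyl orbit spaces do.
\end{rmk}

\end{document}
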